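\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{exa}[theo]{Example}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathbb N}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Unbounded convergence in uniform lattices without distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Abela, Chetcuti and Weber proved that a distributive uniform lattice $(L,u)$ carries a weakest lattice uniformity $u^*$ agreeing with $u$ on order bounded sets, and that $u^*$ induces the weakest lattice topology with the corresponding property. We determine for which varieties of lattices these statements hold. The uniformity $u^*$ exists on every lattice, and its basic properties concerning dense and closed sublattices persist. The weakest lattice topology exists throughout a variety if and only if the variety contains none of eight specific finite lattices. It is induced by $u^*$ throughout the variety if and only if the variety is distributive. We also answer in the negative the question of these authors whether equality of the $u$- and $u^*$-topologies passes from a dense sublattice to the whole lattice, and we extend the identification of the $u^*$-topology with unbounded convergence to non-commutative $\ell$-groups.
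\end{abstract}
\maketitle

\section{Introduction}

Weber \cite{W91,W93} developed the theory of uniform lattices, i.e.\ of lattices whose operations are uniformly continuous, as a common framework for topological Boolean rings and locally solid $\ell$-groups. No distributive law is assumed in this theory.

In a locally solid Riesz space $(X,\tau)$, the requirement that $|x_\gamma-x|\wedge a\to0$ for all $a\in X_+$ describes convergence in a locally solid topology $\mathfrak u\tau$; see \cite{DOT} for Banach lattices and \cite{T} for the general case. Abela, Chetcuti and Weber \cite{ACW} found a description of $\mathfrak u\tau$ that does not involve addition. For a \emph{distributive} uniform lattice $(L,u)$ they considered the initial uniformity $u^*$ of the truncations $x\mapsto(x\wedge b)\vee a$ and proved the following.\footnote{Statements of \cite{ACW} are numbered as in the arXiv version of September 2022.}
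\begin{enumerate}[(A)]
\item Among the lattice uniformities agreeing with $u$ on order bounded sets, $u^*$ is the weakest.
\item Among the lattice topologies agreeing with the $u$-topology on order bounded sets, the $u^*$-topology is the weakest.
\end{enumerate}
They showed that the $u^*$-topology is $\mathfrak u\tau$ for Hausdorff locally solid commutative $\ell$-groups, and studied $u^*$ on sublattices. Distributivity is a standing hypothesis in that part of \cite{ACW}, because without it the truncations are not lattice homomorphisms. The later paper \cite{AC}, on unbounded order convergence, works with infinitely distributive lattices.

Our aim is to find out exactly where distributivity is needed. Since (A) and (B) become trivial once $L$ has a least and a greatest element, no equational condition is necessary for an individual lattice. We therefore ask in which \emph{varieties} of lattices the statements hold. The answer has three parts.
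\begin{itemize}
\item The weakest lattice uniformity $u^*$ exists on \emph{every} uniform lattice (Theorem \ref{exist}).
\item The weakest lattice topology exists for all uniform lattices in a variety $\V$ iff $\V$ is semidistributive and contains neither the nine-element lattice $Q$, obtained by doubling a coatom of the Boolean lattice $2^3$, nor its dual. By a theorem of J\'onsson and Rival \cite{JR}, this amounts to excluding eight finite lattices (Theorem \ref{main}).
\item The $u^*$-topology is this weakest topology for all uniform lattices in $\V$ iff $\V$ is distributive. Three further results of \cite{ACW}, on local exhaustivity and on uniqueness, also hold in no other variety (Theorem \ref{dist}).
\end{itemize}
The last two parts are the main results. For instance, in the variety generated by the pentagon both weakest structures always exist, but the uniformity need not induce the topology.

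The sections are arranged as follows. Section 2 collects the tools. In Section 3 we construct $u^*$ and remove distributivity from the results of \cite{ACW} on dense sublattices, closed sublattices and exhaustive uniformities. Sections 4 and 5 contain the two characterizations of varieties. In Section 6 we answer the question raised after \cite[Theorem 5.6]{ACW} (Example \ref{question} and Theorem \ref{convex}), and remove commutativity from \cite[Theorems 4.9 and 5.7]{ACW}.

\section{Uniform lattices and lattice varieties -- the tools}

Let $L$ be a lattice, $\Delta$ the diagonal of $L^2$ and $J(L):=\{(a,b)\in L^2:a\le b\}$. A \emph{lattice topology} makes $\vee$ and $\wedge$ jointly continuous, and a \emph{lattice uniformity} makes them uniformly continuous. By \cite[Proposition 1.1.2]{W91}, a uniformity $u$ on $L$ is a lattice uniformity iff every $U\in u$ contains $V\vee\Delta$ and $V\wedge\Delta$ for some $V\in u$. No separation axiom is assumed. For $a,b\in L$ put
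\[f_{a,b}(x):=(x\wedge b)\vee a,\qquad g_{a,b}(x):=(x\vee a)\wedge b.\]
These maps are isotone and have order bounded range. If $a\le b$, they are retractions of $L$ onto $[a,b]$.

Let $T_n(L)$ be the set of all compositions of at most $n$ maps of the form $x\mapsto x\vee z$ or $x\mapsto x\wedge z$, including the identity. The elements $z\in L$ used are the \emph{parameters} of the composition.

\begin{lem}\label{equi}
Let $(L,u)$ be a uniform lattice, $U\in u$ and $n\ge 0$. There is $V\in u$ such that $(\pi(x),\pi'(x'))\in U$ whenever $(x,x')\in V$ and $\pi,\pi'\in T_n(L)$ use the same sequence of operations, with corresponding parameters $V$-close.
\end{lem}
\begin{proof}
There are finitely many sequences of operations. Each defines a uniformly continuous function of $x$ and the parameters.
\end{proof}

The next fact is standard; cf.\ \cite[Lemma 5.5]{ACW}.

\begin{lem}\label{denselem}
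Let $w\subseteq u$ be uniformities on a set $X$, and let $S$ be $u$-dense in $X$.
\begin{enumerate}[{\rm(i)}]
\item If $w|_S=u|_S$, then $w=u$.
\item If $s\in S$ has the same neighbourhoods for $w|_S$ and $u|_S$, then it has the same neighbourhoods for $w$ and $u$.
\end{enumerate}
\end{lem}
\begin{proof}
(ii) Given a closed $u$-neighbourhood $N$ of $s$, choose a $w$-open set $O\ni s$ with $O\cap S\subseteq N$. As $O$ is $u$-open, it lies in the $u$-closure of $O\cap S$, hence in $N$. For (i) argue in the same way in $X^2$, with a closed member of $u$ and an open member of $w$.
\end{proof}

A lattice uniformity $u$ is \emph{exhaustive} if all monotone nets are Cauchy, and \emph{locally exhaustive} if this holds in each interval. It is \emph{order continuous} if monotone nets converge to their supremum or infimum whenever this exists. It satisfies \emph{Condition (C)} if, for each $U\in u$, every increasing (decreasing) order bounded net is eventually $U$-close to one of its upper (lower) bounds.

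\begin{theo}[\cite{W93}, Proposition 7.1.2 and Corollary 7.2.4]\label{weber}
Condition (C) implies local exhaustivity. Two exhaustive Hausdorff lattice uniformities on a lattice, both satisfying Condition (C), induce the same topology.
\end{theo}

A \emph{variety} is a class of lattices defined by identities. It is closed under products, sublattices and homomorphic images, and under passing to the lattice of ideals. A non-distributive variety contains the diamond $M_3$ or the pentagon $N_5$. We refer to \cite{JiRo} for these facts. A lattice is \emph{meet-semidistributive} if
\[b\wedge p=b\wedge q\quad\Longrightarrow\quad b\wedge p=b\wedge(p\vee q).\]
A variety is \emph{semidistributive} if all its members satisfy this implication and its dual.

\begin{theo}[\cite{JR}]\label{JR}
There are five finite subdirectly irreducible lattices $L_1,\dots,L_5$, displayed in \cite{JR}, such that a variety is semidistributive iff it contains none of $M_3,L_1,\dots,L_5$.
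\end{theo}

Define lattice terms $m_k=m_k(b,p,q)$ by $m_0:=b\wedge p$ and
\[m_{k+1}:=\begin{cases}b\wedge(q\vee m_k)&\text{if $k$ is even,}\\ b\wedge(p\vee m_k)&\text{if $k$ is odd.}\end{cases}\]
Then $m_0\le m_1\le\dots\le b\wedge(p\vee q)$. The following lemma is, up to the form of the terms, also due to J\'onsson and Rival \cite{JR}. We recall its proof.

\begin{lem}\label{SD}
If all members of a variety $\V$ are meet-semidistributive, then $\V$ satisfies the identity $b\wedge(p\vee q)=m_n(b,p,q)$ for some $n$.
\end{lem}
\begin{proof}
In the free lattice of $\V$ on $b,p,q$, let $I$ be the ideal generated by all $m_k$, and write $(x]$ for the principal ideal of $x$. In the lattice of ideals,
\[(b]\wedge\bigl((p]\vee I\bigr)=I=(b]\wedge\bigl((q]\vee I\bigr).\]
Meet-semidistributivity gives $b\wedge(p\vee q)\in I$, so $b\wedge(p\vee q)=m_n$ for some $n$.
\end{proof}

\section{The uniformity $u^*$ on an arbitrary lattice}

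Throughout this section $(L,u)$ is any uniform lattice. For $U\in u$, $(a,b)\in J(L)$ and $n\ge0$ put
\[U^n_{a,b}:=\bigl\{(x,y)\in L^2:\bigl(f_{a,b}(\pi(x)),f_{a,b}(\pi(y))\bigr)\in U\text{ for all }\pi\in T_n(L)\bigr\}.\]
This imitates the usual description of the largest congruence contained in an equivalence relation.

\begin{theo}\label{exist}
Let $\emptyset\ne J\subseteq J(L)$. The sets $U^n_{a,b}$ with $U\in u$, $(a,b)\in J$ and $n\ge0$ form a subbase of a lattice uniformity $u_J$. It is the weakest lattice uniformity that agrees with $u$ on $[a,b]$ for every $(a,b)\in J$.

In particular, $u^*:=u_{J(L)}$ is the weakest lattice uniformity that agrees with $u$ on order bounded sets.
\end{theo}
\begin{proof}
Each $U^n_{a,b}$ contains $\Delta$, and it is symmetric if $U$ is. Moreover, $V\circ V\subseteq U$ implies $V^n_{a,b}\circ V^n_{a,b}\subseteq U^n_{a,b}$. So $u_J$ is a uniformity. It is a lattice uniformity because $U^{n+1}_{a,b}\vee\Delta$ and $U^{n+1}_{a,b}\wedge\Delta$ are contained in $U^n_{a,b}$.

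Let $w$ be a lattice uniformity agreeing with $u$ on $[a,b]$, and let $U\in u$. Choose $W\in w$ with $W\cap[a,b]^2\subseteq U$. For $\pi\in T_n(L)$ the map $f_{a,b}\circ\pi$ belongs to $T_{n+2}(L)$ and takes values in $[a,b]$. Lemma \ref{equi}, applied to $w$, $W$ and $n+2$, gives $U^n_{a,b}\in w$. Thus $u_J$ is weaker than every lattice uniformity with the stated property, and in particular $u_J\subseteq u$. Finally, $U^0_{a,b}\cap[a,b]^2=U\cap[a,b]^2$, so $u_J$ agrees with $u$ on $[a,b]$ for $(a,b)\in J$.
\end{proof}

If $L$ is distributive, the initial uniformity of the maps $f_{a,b}:L\to(L,u)$, $(a,b)\in J$, has the same minimality property \cite[Proposition 4.2]{ACW}. It therefore equals $u_J$, and our notation is consistent with \cite{ACW}.

\begin{theo}\label{dense}
Let $S$ be a dense sublattice of $(L,u)$ and $v=u|_S$. Then $u^*|_S=v^*$. Consequently, $u^*=u$ iff $v^*=v$.
\end{theo}
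\begin{proof}
The minimality of $v^*$ gives $v^*\subseteq u^*|_S$. Conversely, fix $U^n_{a,b}$ and a symmetric $V\in u$ with $V\circ V\circ V\subseteq U$. Let $W\in u$ be given by Lemma \ref{equi} for $V$ and $n+2$. Choose $s,t\in S$ so close to $a,b$ that $a':=s\wedge t$ and $b':=s\vee t$ are $W$-close to $a$ and $b$, respectively. Given $\pi\in T_n(L)$, replace its parameters by $W$-close elements of $S$ to get $\pi'\in T_n(S)$. Then
\[\bigl(f_{a,b}(\pi(x)),f_{a',b'}(\pi'(x))\bigr)\in V\qquad(x\in S).\]
Hence the member $(V\cap S^2)^n_{a',b'}$ of $v^*$, formed in $S$, is contained in $U^n_{a,b}$. This proves $u^*|_S=v^*$. The last assertion follows from Lemma \ref{denselem}(i).
\end{proof}

The argument of \cite[Theorem 5.8]{ACW} adapts at once to give the following.

\begin{prop}\label{closed}
Two lattice topologies $\tau_1,\tau_2$ on $L$ that agree on order bounded sets have the same (sequentially) closed sublattices. This applies to the topologies of $u$ and $u^*$, and to the topologies of any two Hausdorff lattice uniformities satisfying Condition (C).
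\end{prop}
\begin{proof}
Let $S$ be a $\tau_1$-closed sublattice, let $s_\gamma\to x$ in $\tau_2$ with $s_\gamma\in S$, and fix $s\in S$. For fixed $\delta$, the net $(s_\gamma\vee s)\wedge(s_\delta\vee s)$ converges within $[s,s_\delta\vee s]$ to $(x\vee s)\wedge(s_\delta\vee s)$, so this element is in $S$. As $\delta$ varies, these elements converge within $[s,x\vee s]$ to $x\vee s$. Thus $x\vee s\in S$. Dually, $x\wedge s'\in S$ for all $s'\in S$, and so $x=x\wedge(x\vee s)\in S$. The same proof works for sequences.

For the last assertion, Condition (C) passes to an interval $[a,b]$ on applying $f_{a,b}$ to the upper or lower bound. So the two topologies agree on $[a,b]$ by Theorem \ref{weber}.
\end{proof}

Call $(L,u)$ \emph{approximately bounded} if for each $U\in u$ there is $(a,b)\in J(L)$ with $(x,f_{a,b}(x))\in U$ for all $x\in L$. The next result extends \cite[Theorem 5.14]{ACW}.

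\begin{prop}\label{approx}
If $u$ is exhaustive, then $(L,u)$ is approximately bounded. If $(L,u)$ is approximately bounded, then $u^*=u$. For distributive $L$ the second implication can be reversed.
\end{prop}
\begin{proof}
Let $u$ be exhaustive and $U\in u$. Choose $V,W\in u$ with $V\circ V\subseteq U$ and $(W\vee\Delta)\cup(W\wedge\Delta)\subseteq V$. Directed upwards or downwards, $L$ itself is a Cauchy net. So there are $a\le b$ with $(x\vee b,b)\in W$ and $(y\wedge a,a)\in W$ for all $x,y$. Hence $(x,x\wedge b)\in V$ and $(y,y\vee a)\in V$, and $y=x\wedge b$ gives $(x,f_{a,b}(x))\in U$.

Let $(L,u)$ be approximately bounded and $U\in u$. Take a symmetric $V\in u$ with $V\circ V\circ V\subseteq U$, and $(a,b)$ corresponding to $V$. Then $V^0_{a,b}\subseteq U$, so $U\in u^*$.

If $L$ is distributive, then $f_{c,d}\circ f_{a,b}=f_{c,d}$ for $a\le c\le d\le b$. As $u^*$ is the initial uniformity of the maps $f_{c,d}$, the lattice $(L,u^*)$ is approximately bounded.
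\end{proof}

\section{The weakest lattice topology}

Let $(L,u)$ be a uniform lattice. Call a topology on $L$ \emph{admissible} if it agrees with the $u$-topology on each order bounded set. Let $\sigma(u)$ be the initial topology of all the maps $f_{a,b},g_{a,b}:L\to(L,u)$, $a,b\in L$. It is weaker than the $u$-topology, and $f_{a,b}$ is the identity on $[a,b]$ for $a\le b$; so $\sigma(u)$ is admissible. Since these maps have order bounded range, every admissible lattice topology is finer than $\sigma(u)$. The difficulty is the joint continuity of the operations in $\sigma(u)$.

Consider the eight-element Boolean lattice with bounds $0,1$, atoms $p,q,o$ and coatoms
\[z=p\vee q,\qquad c=p\vee o,\qquad y=q\vee o.\]
Let $Q$ be obtained from it by inserting one element $d$ between $c$ and $1$. Thus $d\vee t=1$ and $d\wedge t=c\wedge t$ for $t\in\{q,z,y\}$. We write $Q^\partial$ for the dual of $Q$.

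\begin{theo}\label{main}
For a variety $\V$ of lattices the following conditions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $\sigma(u)$ is a lattice topology for every uniform lattice $(L,u)$ with $L\in\V$;
\item every uniform lattice $(L,u)$ with $L\in\V$ has a weakest admissible lattice topology;
\item every countable $L\in\V$ has a weakest lattice topology that is discrete on order bounded sets;
\item $\V$ is semidistributive and contains neither $Q$ nor $Q^\partial$;
\item $\V$ contains none of $M_3,L_1,L_2,L_3,L_4,L_5,Q,Q^\partial$.
\end{enumerate}
\end{theo}

We need three lemmas. The first turns the absence of $Q$ into a weak distributive law.

\begin{lem}\label{Q}
The lattice $Q$ is subdirectly irreducible. Let $M$ be a lattice with no sublattice isomorphic to $Q$, and let $o,p_0,q_0,d\in M$ satisfy
\[o\vee p_0\le d\le o\vee p_0\vee q_0\qquad\text{and}\qquad d\wedge(q_0\vee o)=o.\]
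Then $d=o\vee\bigl(d\wedge(p_0\vee q_0)\bigr)$.
\end{lem}
\begin{proof}
We claim that every non-trivial congruence of $Q$ identifies $c$ and $d$. It collapses some covering pair, which we may assume is not $(c,d)$. If the pair is $(d,1)$, then $(o,y)$ is collapsed too, on taking meets with $y$. So some edge of the cube is collapsed, and with it one of $(c,1)$, $(y,1)$, $(z,1)$. Taking meets with $d$ shows that $d$ is congruent to $c$, $o$ or $p$. In each case it is congruent to $c$, and the claim follows.

Now define, in $M$,
\begin{gather*}
z:=p_0\vee q_0,\qquad y:=q_0\vee o,\qquad p:=z\wedge d,\qquad q:=z\wedge y,\\
c:=p\vee o,\qquad 0:=z\wedge o,\qquad 1:=z\vee o.
\end{gather*}
Since $p_0\le p$ and $q_0\le q$, we have $p\vee q=z$, $q\vee o=y$ and $p\vee q\vee o=1$. Since $c\le d$ and $d\wedge y=o$, we have $z\wedge c=p$, $c\wedge y=o$ and $z\wedge c\wedge y=0$. Thus each of these eight elements is both the appropriate join of $p,q,o$ and the appropriate meet of $z,c,y$, with $0$ as the empty join and $1$ as the empty meet. They therefore form a homomorphic image of the cube.

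Furthermore $c\le d\le1$, so $d\vee t=1$ for $t\in\{q,z,y\}$. Also $d\wedge z=p$, $d\wedge y=o$ and $d\wedge q=0$. We obtain a homomorphism $Q\to M$. It is not injective, so $c=d$ by the claim. This is the assertion.
\end{proof}

Let $K$ be a sublattice of a lattice $M$. For $\xi\in M$ and $x\in K$ write $\xi\approx x$ if
\[f_{a,b}(\xi)=f_{a,b}(x)\quad\text{and}\quad g_{a,b}(\xi)=g_{a,b}(x)\qquad\text{for all }a,b\in K.\]

\begin{lem}\label{key}
Suppose that $M$ satisfies the identity $b\wedge(p\vee q)=m_n(b,p,q)$ for some $n$ and has no sublattice isomorphic to $Q$. If $\xi\approx x$ and $\eta\approx y$, then $\xi\vee\eta\approx x\vee y$.
\end{lem}
\begin{proof}
For $t\in K$ we have $f_{a,b}(\xi\wedge t)=f_{a,b\wedge t}(\xi)$ and $g_{a,b}(\xi\wedge t)=f_{a,t}(\xi)\wedge b$. Hence $\xi\wedge t\approx x\wedge t$, and dually $\xi\vee t\approx x\vee t$. Now
\[(\xi\wedge x)\vee(\eta\wedge y)\le\xi\vee\eta\le(\xi\vee x)\vee(\eta\vee y),\]
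and $f_{a,b}$, $g_{a,b}$ are isotone. So it suffices to treat the following two cases.

\emph{Case 1: $\xi\ge x$ and $\eta\ge y$.} For $b,t\in K$,
\[b\wedge(\xi\vee t)=b\wedge(x\vee t)\qquad\text{and}\qquad b\wedge(\eta\vee t)=b\wedge(y\vee t).\]
Taking $t=x$ gives $b\wedge\xi=b\wedge x$. By induction, $m_k(b,\xi,\eta)=m_k(b,x,y)\in K$ for all $k$. For $k=n$ we get
\[b\wedge(\xi\vee\eta)=b\wedge(x\vee y).\]
This yields the required equality for $f_{a,b}$. Applied to $\xi\vee a$ and $x\vee a$ in place of $\xi$ and $x$, it yields the one for $g_{a,b}$.

\emph{Case 2: $\xi\le x$ and $\eta\le y$.} Put $\zeta:=\xi\vee\eta$. For $a\in K$,
\begin{equation}\label{lower}
\xi\vee a=g_{a,x\vee a}(\xi)=x\vee a,\qquad\text{and likewise}\qquad\eta\vee a=y\vee a.
\end{equation}
Hence $g_{a,b}(\zeta)=g_{a,b}(x\vee y)$. To deal with $f_{a,b}$, let
\[R:=\{t\in K:t\le(\zeta\wedge t)\vee a\text{ for all }a\in K\}.\]
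The set $R$ is closed under finite joins. It contains every $t\in K$ with $t\le x$, because $(\xi\wedge t)\vee a=t\vee a$, and likewise every $t\in K$ with $t\le y$.

We claim that if $b\in K$, $c\in R$ and $c\le b$, then $d:=b\wedge(y\vee c)$ belongs to $R$. Put $o:=b\wedge y\in R$. Replacing $c$ by $c\vee o$ does not change $d$, so we may assume $o\le c\le d$. Note that $d\wedge y=o$. Let $p_0:=\zeta\wedge c$ and $q_0:=\eta$. Then $p_0\vee o=c$ because $c\in R$, and $q_0\vee o=y$ by \eqref{lower}. As $d\le c\vee y$, Lemma \ref{Q} applies and gives
\[d=o\vee\bigl(d\wedge(p_0\vee q_0)\bigr)\le o\vee(\zeta\wedge d).\]
For $a\in K$ we also have $o\le(\zeta\wedge o)\vee a\le(\zeta\wedge d)\vee a$. Hence $d\le(\zeta\wedge d)\vee a$, which proves the claim.

The claim also holds with $x$ in place of $y$. By induction, all $m_k(b,x,y)$ lie in $R$, and so does $b\wedge(x\vee y)$. Therefore $f_{a,b}(\zeta)\ge f_{a,b}(x\vee y)$. The reverse inequality holds since $\zeta\le x\vee y$.
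\end{proof}

The third lemma produces the counterexamples.

\begin{lem}\label{two}
Let $M$ be a countable lattice, and let $K\subseteq N_j\subseteq M$ $(j=1,2)$ be sublattices with $K$ convex in $N_j$. Let $r_j:N_j\to K$ be lattice homomorphisms fixing $K$ pointwise. Suppose that
\[f_{a,b}(\xi_1\vee\xi_2)\ne f_{a,b}\bigl(r_1(\xi_1)\vee r_2(\xi_2)\bigr)\]
for some $\xi_j\in N_j$ and some $a\le b$ in $K$. Then a countable sublattice of $M^\N$ has no weakest lattice topology that is discrete on order bounded sets.
\end{lem}
\begin{proof}
Let $L$ consist of the eventually constant sequences in $M$ whose eventual value is in $K$. Fix $j$. For $x\in L$, and $n$ so large that $x_k\in K$ for $k>n$, let $B_n(x)$ be the set of all $y\in L$ such that
\[y_k=x_k\quad(k\le n),\qquad y_k\in N_j\text{ and }r_j(y_k)=x_k\quad(k>n).\]
These sets contain $x$ and decrease with $n$. If $y\in B_n(x)$, then $B_m(y)\subseteq B_n(x)$ for all large $m$. So they are open neighbourhood bases for a topology $\tau_j$. It is a lattice topology, since $B_n(x)\vee B_n(y)\subseteq B_n(x\vee y)$ for large $n$, and similarly for meets.

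Let $x\in[s,t]\subseteq L$, and take $n$ with $s_k,x_k,t_k\in K$ for $k>n$. If $y\in B_n(x)\cap[s,t]$ and $k>n$, then $y_k\in K$ by convexity, and so $y_k=r_j(y_k)=x_k$. Thus $\tau_j$ is discrete on order bounded sets.

Write $\bar t$ for the constant sequence with value $t\in K$. Let $x^{j,n}\in L$ have $n$-th entry $\xi_j$ and all other entries $r_j(\xi_j)$. Then $x^{j,n}\to\overline{r_j(\xi_j)}$ in $\tau_j$. In any lattice topology weaker than both $\tau_1$ and $\tau_2$, the sequence $f_{\bar a,\bar b}(x^{1,n}\vee x^{2,n})$ therefore converges to the constant sequence with value $f_{a,b}(r_1(\xi_1)\vee r_2(\xi_2))$. Its $n$-th term differs from this limit in the $n$-th entry. So such a topology is not discrete on $[\bar a,\bar b]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii) was noted above, and (ii)$\Rightarrow$(iii) follows by taking the discrete uniformity. (iv)$\Leftrightarrow$(v) is Theorem \ref{JR}.

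(iii)$\Rightarrow$(iv): Condition (iii) passes to the dual variety. So it suffices to show that it fails if some member of $\V$ is not meet-semidistributive, or if $Q\in\V$.

Suppose first that $a:=b\wedge\xi_1=b\wedge\xi_2<b\wedge(\xi_1\vee\xi_2)$ in some $M\in\V$. We may take $M$ to be generated by $b,\xi_1,\xi_2$, hence countable. Each $\xi_j$ is incomparable with $b$, so $N_j:=\{a,b,\xi_j,\xi_j\vee b\}$ is a four-element Boolean lattice. Lemma \ref{two} applies with $K:=\{a,b\}$ and $r_j(t):=t\wedge b$, because $r_j(\xi_j)=a<f_{a,b}(\xi_1\vee\xi_2)$.

If $Q\in\V$, take $M:=Q$ and
\[K:=[o,1]=\{o,c,d,y,1\},\qquad N_1:=K\cup\{0,p\},\qquad N_2:=K\cup\{0,q\}.\]
The map $r_j(t):=t\vee o$ preserves joins. It also preserves meets in $N_j$. Indeed, for $t\in K$ the pair $(p\wedge t,c\wedge t)$ is $(p,c)$ or $(0,o)$, and the pair $(q\wedge t,y\wedge t)$ is $(q,y)$ or $(0,o)$. Finally,
\[f_{o,d}(p\vee q)=c\ne d=f_{o,d}(c\vee y),\]
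so Lemma \ref{two} applies with $\xi_1=p$ and $\xi_2=q$.

(iv)$\Rightarrow$(i): Let $L\in\V$, and let $(x_\gamma)_{\gamma\in\Gamma}$ and $(y_\gamma)_{\gamma\in\Gamma}$ converge in $\sigma(u)$ to $x$ and $y$. Identify two elements $(s_\gamma),(t_\gamma)$ of $L^\Gamma$ if, for each $U\in u$, eventually $(s_\gamma,t_\gamma)\in U$. This is a congruence, because the operations are uniformly continuous. The quotient $M$ thus belongs to $\V$.

Let $\iota:L\to M$ send $t$ to the class of the constant net $t$, and put $K:=\iota(L)$. A net converges to $t$ in $(L,u)$ iff its class is $\iota(t)$. Hence it converges to $t$ in $\sigma(u)$ iff its class $\xi$ satisfies $\xi\approx\iota(t)$. Lemmas \ref{SD} and \ref{key} now give $x_\gamma\vee y_\gamma\to x\vee y$ in $\sigma(u)$. Condition (iv) and the definition of $\sigma(u)$ are self-dual, so $\wedge$ is continuous as well.
\end{proof}

\begin{cor}
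The conditions of Theorem \ref{main} hold for the variety generated by $N_5$. They hold for a modular variety only if it is distributive.
\end{cor}
\begin{proof}
The eight lattices in (v) are subdirectly irreducible. By J\'onsson's Lemma \cite{J}, the only subdirectly irreducible members of the variety generated by $N_5$ are $N_5$ and the two-element chain. A modular non-distributive variety contains $M_3$.
\end{proof}

\section{Properties of $u^*$ that characterize distributivity}

We now show that five properties of $u^*$ obtained in \cite{ACW} fail in every non-distributive variety.

\begin{theo}\label{dist}
Let $\V$ be a variety of lattices. The following conditions are equivalent, where {\rm(ii)--(vi)} are required for all $L\in\V$ and all lattice uniformities $u,v$ on $L$:
\begin{enumerate}[{\rm(i)}]
\item all members of $\V$ are distributive;
\item $u^*$ is the initial uniformity of the maps $f_{a,b}$, $(a,b)\in J(L)$;
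\item the $u^*$-topology is the weakest admissible lattice topology;
\item if $u$ is locally exhaustive, then $u^*$ is exhaustive;
\item if $u$ is locally exhaustive, then $u^*|_S=(u|_S)^*$ for each sublattice $S$;
\item if $u$ and $v$ are Hausdorff and satisfy Condition (C), then $u^*$ and $v^*$ induce the same topology.
\end{enumerate}
If {\rm(i)} fails, then {\rm(ii)--(vi)} all fail on a single Dedekind complete $L\in\V$, with $u$ and $v$ metrizable and order continuous.
\end{theo}

That (i) implies (ii)--(vi) is proved in \cite[Corollary 4.3, Proposition 5.11, Corollary 5.15 and Theorem 5.12]{ACW}. For the converse we construct the lattice $L$.

A non-distributive variety contains one of the lattices
\[M_3=\{0,e_1,e_2,e_3,1\},\qquad N_5=\{0,c,d,e,1\}\quad(0<c<d<1).\]
Call it $K$, and choose four of its elements as follows:
\[(\alpha,\beta,\kappa,\lambda):=\begin{cases}(0,e_1,e_2,e_3)&\text{if }K=M_3,\\ (c,d,0,e)&\text{if }K=N_5.\end{cases}\]
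In both cases $[\alpha,\beta]=\{\alpha,\beta\}$, the set $K_0:=\{\alpha,\kappa\}$ is an ideal, the set $K_1:=\{\beta,1\}$ is a filter disjoint from $K_0$, and
\begin{equation}\label{detect}
f_{\alpha,\beta}(\kappa\vee\lambda)\ne f_{\alpha,\beta}(\alpha\vee\lambda).
\end{equation}

Let $\mu$ be the fair coin measure on $\Omega:=\{0,1\}^\N$ and $\mathfrak A$ its measure algebra. Let $L^0(K)$ be the lattice of measurable functions $\Omega\to K$ modulo null sets. For $A\in\mathfrak A$, $k\in\N$ and $\epsilon\in\{0,1\}$, let $A_k^\epsilon$ be the set of those $\omega$ which belong to $A$ after their $k$-th coordinate is replaced by $\epsilon$. The map $A\mapsto A^\epsilon_k$ is a Boolean homomorphism, and
\begin{equation}\label{influence}
\mu(A_k^\epsilon)\le2\mu(A),\qquad\lim_{k\to\infty}\mu(A_k^1\sd A_k^0)=0.
\end{equation}
The limit follows from the inequality, on approximating $A$ by sets that depend on finitely many coordinates.

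The lattice $P:=\mathfrak A\times L^0(K)^\N$ belongs to $\V$. Let $L$ consist of those $(A,(\varphi_k))\in P$ such that
\begin{equation}\label{constraint}
\varphi_k\in K_1\text{ a.e.\ on }A^0_k,\qquad\varphi_k\in K_0\text{ a.e.\ outside }A^1_k\qquad(k\in\N),
\end{equation}
and such that $\varphi_k\in\{\alpha,\beta\}$ a.e.\ for all but finitely many $k$. Since $K_0$ is an ideal and $K_1$ a filter, $L$ is a sublattice of $P$. For $x=(A,(\varphi_k))$ and $y=(B,(\psi_k))$ put
\[\rho(x,y):=\mu(A\sd B)+\sup_k\mu(\varphi_k\ne\psi_k).\]
Let $u$ be the uniformity of the metric $\rho$ on $L$. Let $v$ be the product uniformity, generated by the semimetrics $\mu(A\sd B)$ and $\mu(\varphi_k\ne\psi_k)$, $k\in\N$. Joins and meets with a fixed element increase none of these distances. So $v\subseteq u$ are metrizable lattice uniformities.

\begin{lem}\label{example}
\begin{enumerate}[{\rm(i)}]
\item The topologies of $u$ and $v$ agree on order bounded subsets of $L$.
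\item $L$ is Dedekind complete. Both $u$ and $v$ are order continuous and locally exhaustive, and satisfy Condition (C).
\end{enumerate}
\end{lem}
\begin{proof}
(i) Fix an interval $[s,t]$ of $L$. Since $[\alpha,\beta]=\{\alpha,\beta\}$, there is $N$ such that for all $k>N$ the $k$-th function of every element of $[s,t]$ takes values in $\{\alpha,\beta\}$. Let $x,y\in[s,t]$ be written as above, and let $k>N$. By \eqref{constraint},
\[A^0_k\subseteq\{\varphi_k=\beta\}\subseteq A_k^1,\qquad B^0_k\subseteq\{\psi_k=\beta\}\subseteq B_k^1.\]
Hence
\[\{\varphi_k\ne\psi_k\}\subseteq(A^1_k\setminus A^0_k)\cup(A\setminus B)^0_k\cup(B\setminus A)^1_k,\]
and therefore
\[\mu(\varphi_k\ne\psi_k)\le\mu(A_k^1\sd A^0_k)+2\mu(A\sd B).\]
Fix $x$ and $\varepsilon>0$. By \eqref{influence}, there is $N'\ge N$ such that the first summand is less than $\varepsilon$ for $k>N'$. If $y\to x$ in $v$ within $[s,t]$, the finitely many coordinates $k\le N'$ converge in measure, and so $\limsup\rho(x,y)\le\varepsilon$. Thus $y\to x$ in $u$.

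(ii) Let $h:K\to\mathbb Z$ be strictly increasing. For $\varphi\le\psi$ in $L^0(K)$ we have
\[\mu(\varphi\ne\psi)\le\int h\circ\psi\,d\mu-\int h\circ\varphi\,d\mu.\]
So monotone nets in $L^0(K)$ are Cauchy in measure. They converge, and the limit is their supremum or infimum because the order is closed. The same is true in $\mathfrak A$, and hence in $P$ with the product uniformity.

An interval $[s,t]$ of $L$ consists of the elements of $P$ between $s$ and $t$ that satisfy \eqref{constraint}. By the inequality in \eqref{influence}, it is closed in $P$. Thus each order bounded monotone net in $L$ has a supremum or infimum in $L$ and converges to it in $v$. By (i) it also converges in $u$. All the assertions follow.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{dist}]
We identify elements of $K$ with constant functions, and consider the following elements of $L$:
\begin{itemize}
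\item $a:=(\emptyset,(\alpha,\alpha,\dots))$ and $b:=(\Omega,(\beta,\beta,\dots))$;
\item $x_n$, obtained from $a$ by replacing the first $n$ functions by $\kappa$ $(n\ge0)$;
\item $y_n$, obtained from $a$ by replacing only the $n$-th function by $\kappa$;
\item $z_n:=(R_n,(\varphi_k))$, where $R_n:=\{\omega:\omega_n=1\}$, $\varphi_n:=\lambda$, and for $k\ne n$ the function $\varphi_k$ equals $\beta$ on $R_n$ and $\alpha$ elsewhere.
\end{itemize}
The element $z_n$ satisfies \eqref{constraint} because $(R_n)^0_n=\emptyset$, $(R_n)^1_n=\Omega$, and $(R_n)_k^\epsilon=R_n$ for $k\neq n$.

Let $U:=\{(s,t):\rho(s,t)<1\}$. If the $n$-th functions of $s$ and $t$ are $\alpha$ and $\kappa$, then \eqref{detect} gives
\[\rho\bigl(f_{a,b}(s\vee z_n),f_{a,b}(t\vee z_n)\bigr)\ge1.\]
Consequently
\begin{equation}\label{far}
(a,y_n)\notin U^1_{a,b}\quad\text{and}\quad(x_{n-1},x_n)\notin U^1_{a,b}\qquad\text{for all }n\ge1.
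\end{equation}

The sequence $(y_n)$ converges to $a$ in $v$, hence in $v^*$ and, by Lemma \ref{example}(i), in $\sigma(u)$. By \eqref{far} it does not converge to $a$ in $u^*$. So (ii) and (vi) fail. The $v$-topology is an admissible lattice topology, so (iii) fails too.

The sequence $(x_n)$ is strictly monotone and, by \eqref{far}, not $u^*$-Cauchy. So (iv) fails. Finally, $S:=\{x_n:n\ge0\}$ is a chain whose intervals are finite. The Hausdorff uniformities $u|_S$ and $v|_S$ agree on these intervals, whence $(u|_S)^*\subseteq v|_S$. As $(x_n)$ is $v$-Cauchy, it is $(u|_S)^*$-Cauchy. Thus $(u|_S)^*\ne u^*|_S$, and (v) fails.
\end{proof}

\section{The $u^*$-topology on dense sublattices and on $\ell$-groups}

Let $S$ be a dense sublattice of a uniform lattice $(L,u)$, and $v=u|_S$. If $u$ and $u^*$ induce the same topology, then so do $v$ and $v^*$, by Theorem \ref{dense}. For distributive lattices this is \cite[Theorem 5.6(ii)]{ACW}, where the converse is left open. The converse is false.

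\begin{exa}\label{question}
There is a countable distributive uniform lattice $(L,u)$, given by a complete metric, with a dense ideal $S$ such that $v=u|_S$ and $v^*$ both induce the discrete topology, while at each point of $L\setminus S\neq\emptyset$ the neighbourhood systems of $u$ and $u^*$ differ.
\end{exa}
\begin{proof}
Let $L$ consist of the pairs $(n,F)$, where $n\in\{1,2,\dots,\infty\}$ and $F$ is a finite set of positive integers not exceeding $n$. Ordered coordinatewise, $L$ is a distributive lattice. The complete metric
\[\rho\bigl((n,F),(m,G)\bigr):=\Bigl|\frac1n-\frac1m\Bigr|+|F\sd G|\qquad(1/\infty:=0)\]
defines a lattice uniformity $u$, and $S:=\{(n,F)\in L:n<\infty\}$ is a dense ideal.

Let $x=(n,F)\in S$, $a:=(1,\emptyset)$ and $b:=(n+1,\{1,\dots,n+1\})$. The interval $[a,b]$ is finite, and $f_{a,b}(y)=y\wedge b$ equals $x$ only for $y=x$. Hence $\{x\}$ is $v^*$-open, and therefore also $v$-open.

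Now let $x=(\infty,F)$ and $x_k:=(\infty,F\cup\{k\})$. For all $a\le b$ in $L$ we have $f_{a,b}(x_k)=f_{a,b}(x)$ for large $k$. As $L$ is distributive, $x_k\to x$ in $u^*$. But $\rho(x_k,x)=1$ for $k\notin F$.
\end{proof}

The equality of the two topologies does extend to the order convex hull of $S$. Example \ref{question} shows that in general it extends no further.

\begin{theo}\label{convex}
Let $(L,u)$ be a uniform lattice, and let $E$ be the set of points that have the same neighbourhoods for $u$ and $u^*$.
\begin{enumerate}[{\rm(i)}]
\item If $s,t\in E$ and $s\le x\le t$, then $x\in E$.
\item Let $S$ be a dense sublattice and $v=u|_S$. If $v$ and $v^*$ induce the same topology, then $E$ contains the convex hull of $S$.
\end{enumerate}
\end{theo}
\begin{proof}
(i) Let $x_\gamma\to x$ in $u^*$. Then $x_\gamma\vee t\to t$ and $x_\gamma\wedge s\to s$ in $u^*$, hence in $u$. Compare
\[x_\gamma=\bigl(x_\gamma\wedge(x_\gamma\vee t)\bigr)\vee(x_\gamma\wedge s)\qquad\text{and}\qquad f_{s,t}(x_\gamma)=(x_\gamma\wedge t)\vee s.\]
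By Lemma \ref{equi}, for each $U\in u$ we eventually have $(x_\gamma,f_{s,t}(x_\gamma))\in U$. Since $f_{s,t}(x_\gamma)\to f_{s,t}(x)=x$ in $u$, also $x_\gamma\to x$ in $u$.

(ii) Theorem \ref{dense} and Lemma \ref{denselem}(ii) give $S\subseteq E$. Now apply (i).
\end{proof}

We finish with $\ell$-groups, written additively but not assumed commutative. Their underlying lattices are distributive. The left, right and two-sided uniformities of a locally solid group topology are lattice uniformities \cite[Proposition 1.1.8]{W91}. For the topology of unbounded convergence on Riesz spaces and $\ell$-groups see \cite[Theorem 2.3]{T} and \cite[Theorem 4]{Z}. The commutative Hausdorff case of the next result is \cite[Theorem 4.9]{ACW}, whose proof we adapt.

\begin{theo}\label{group}
Let $(G,\tau)$ be a locally solid $\ell$-group and $u$ its left, right or two-sided uniformity. Let $A$ be a solid subgroup and $J:=\{(s,t):-s+t\in A_+\}$. Then $x_\gamma\to x$ in $u_J$ iff
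\[|-x+x_\gamma|\wedge a\to0\text{ in }\tau\qquad\text{for all }a\in A_+.\]
If $A$ is normal, the $u_J$-topology is a locally solid group topology. In particular, the $u^*$-topology is the topology $\mathfrak u\tau$ of unbounded $\tau$-convergence.
\end{theo}
\begin{proof}
The $u_J$-topology is the initial topology of the maps $f_{s,t}:G\to(G,\tau)$, $(s,t)\in J$. Left translations are lattice automorphisms and $\tau$-homeomorphisms preserving $J$. So we may assume $x=0$. For $a\in A_+$ and $z\in G$,
\[|z|\wedge a=(z^+\wedge a)\vee(z^-\wedge a)=f_{0,a}(z)\vee\bigl(-f_{-a,0}(z)\bigr),\]
which gives one implication.

For the other, let $(s,t)\in J$, $a:=-s+t$ and $m:=f_{s,t}(0)$. Since $-|z|\le z\le|z|$,
\[m-|z|\le f_{s,t}(z)\le m+|z|.\]
Since $s\le m\le t$, also
\[m-a\le s\le f_{s,t}(z)\le t\le m+a.\]
Hence $|-m+f_{s,t}(z)|\le|z|\wedge a$, and local solidity completes the argument.

Thus the sets $\{z:|z|\wedge a\in N\}$, with $a\in A_+$ and $N$ a solid $0$-neighbourhood, form a base of solid $0$-neighbourhoods for the $u_J$-topology, which is invariant under left translations. The standard $\ell$-group inequalities $|y+z|\le|y|+|z|+|y|$ and $(y+z)\wedge a\le(y\wedge a)+(z\wedge a)$, the latter for $y,z\ge0$, show that addition is continuous at $(0,0)$. Inversion is continuous at $0$ as $|-z|=|z|$. If $A$ is normal, inner automorphisms are continuous at $0$, because
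\[|g+z-g|\wedge a=g+\bigl(|z|\wedge(-g+a+g)\bigr)-g.\]
So we have a group topology.
\end{proof}

The following removes from \cite[Theorem 5.7]{ACW} both the commutativity of $G$ and the solidity of $H$.

\begin{cor}
Let $H$ be a dense $\ell$-subgroup of a locally solid $\ell$-group $(G,\tau)$. Then $(\mathfrak u\tau)|_H=\mathfrak u(\tau|_H)$. Moreover, $\mathfrak u\tau=\tau$ iff $\mathfrak u(\tau|_H)=\tau|_H$.
\end{cor}
\begin{proof}
The first assertion follows from Theorems \ref{dense} and \ref{group}, applied to the left uniformity, and it gives one implication of the second. If $\mathfrak u(\tau|_H)=\tau|_H$, then the group topologies $\mathfrak u\tau$ and $\tau$ have the same $0$-neighbourhoods by Theorem \ref{convex}(ii). Hence they are equal.
\end{proof}

\end{document}
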